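\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb,hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Hilbert}{\mathcal{H}}
\newcommand{\GAP}{\textup{GAP}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}

\title{A Necessary and Sufficient Condition for Normal Typicality of GAP-Distributed Pure States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let a closed quantum system evolve under a Hamiltonian $H$ with pure point spectrum, starting from a wave function $\psi_0$ drawn from the Gaussian adjusted projected measure $\GAP(\rho)$. Vogel showed that $\langle\psi_t|B|\psi_t\rangle$ is close to a constant for most $\psi_0$ and most $t$ if $B$ involves only finitely many energy levels and $\|\rho\|$ is small enough to compensate the degeneracies of the energies and their gaps. We remove the restriction on $B$ and replace the degeneracies by the largest trace norm of a single Fourier mode of $t\mapsto\rho_t-\bar\rho$, where $\bar\rho$ is the time-averaged state. We also prove a converse. For every $H$, every $\rho$ and every finite or infinite time interval, the mean error for the worst observable of norm one lies between $N/20$ and $4\sqrt N$ for an explicit number $N$. This characterizes when normal typicality holds for all bounded observables. Our error bound implies Vogel's, is logarithmic in the exceptional probability also for infinite times, and covers systems with maximally degenerate gaps.
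\end{abstract}

\section{Introduction}

We study the expectation values of an isolated quantum system in a pure state over long periods of time. Two kinds of theorems bear on this question. \textit{Equilibration} theorems \cite{Reimann08b,Short11,SF12,RK12} say that expectation values are usually near their time average. \textit{Typicality} theorems \cite{Reimann08,TTV24} say that they hardly depend on which wave function is drawn from a given ensemble. \textit{Normal typicality} asserts both at once. The aim of this paper is to determine exactly when it holds for the \textit{Gaussian adjusted projected (GAP) measures} \cite{JRW94,GLTZ06}. This class contains the uniform distribution on the sphere of any finite-dimensional subspace, as well as the thermal equilibrium distributions of wave functions.

\subsection{Normal Typicality}

Von Neumann \cite{vN29,GLMTZ10} split a finite-dimensional Hilbert space into macro spaces, $\Hilbert=\bigoplus_\nu\Hilbert_\nu$, with projections $P_\nu$ and dimensions $d_\nu$. For a non-resonant Hamiltonian in random position relative to large macro spaces, he found that $\|P_\nu\psi_t\|^2\approx d_\nu/\dim\Hilbert$ for most $t$. Teufel, Tumulka and Vogel \cite{TTV23} treated a fixed Hamiltonian and a uniformly distributed initial state in one macro space. The weights $\|P_\nu\psi_t\|^2$ then stay near constants that depend on that macro space.

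\subsection{Earlier Bounds for General Ensembles}

Vogel \cite[Theorem~1]{Vogel} extended the latter result to $\GAP(\rho)$. Suppose that $\|\rho\|<1/4$ and that the bounded operator $B$ involves only a finite number $d_{E,B}$ of energy levels. Then, for $(1-\varepsilon)$-most $\psi_0$ and $(1-\delta)$-most $t\geq0$,
\begin{align}\label{eq:Vogel}
\bigl|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}\bigr|\leq\|B\|\left(\frac{188}{\varepsilon\delta}\,\|\rho\|\,D_{E,B}D_{G,B}\right)^{1/2}.
\end{align}
Here $M_{\rho B}$ is a constant, and $D_{E,B}$ and $D_{G,B}$ are the maximal degeneracies of the relevant energies and gaps. On a finite interval $[0,T]$, the factor $D_{G,B}$ becomes $G_B(\kappa)(1+8\log_2d_{E,B}/(\kappa T))$, where $G_B(\kappa)$ counts gaps in windows of width $\kappa$. In that case $188/(\varepsilon\delta)$ may be replaced by $7200\pi^2\log(24/(\varepsilon\delta))/\delta$.

The factors that count gaps come from the equilibration bound of Short and Farrelly \cite{SF12}. That bound has been carried to infinite dimension by Reimann and Kastner \cite{RK12}, and its logarithm can be removed with weighted time averages, see \cite{MGLFS14} and \cite[Section~8.2.1]{Farrelly}. All of these conditions are only sufficient. Other finite-time criteria use the matrix elements of a particular observable \cite{GLMSW17} or, for concentrated macroscopic observables, return probabilities \cite{Vikram26}. The closest two-sided result we know of is due to \'Cwikli\'nski \cite{Cw26}. It concerns a fixed subsystem coupled to a maximally mixed bath, and its constants depend on the dimension of the subsystem.

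For GAP measures at a fixed time, there are variance bounds in terms of the purity $\tr\rho^2$ \cite{Reimann08,TTV24}, a L\'evy lemma in terms of $\|\rho\|$ \cite{TTV24}, and approximate formulas for higher moments \cite{MS25,MHHP26}.

\subsection{Brief Discussion of the Main Result}

Let $\rho_t$ be the evolved density matrix and $\bar\rho$ its infinite time average. The central quantity of this paper is
\begin{align}\label{eq:eta intro}
\eta_T=\sup_{\omega\in\mathbb R}\left\|\frac1T\int_0^Te^{i\omega t}(\rho_t-\bar\rho)\,dt\right\|_{\tr}.
\end{align}
If $\eta_T$ is not small, some observable shows a signal at a single frequency and so fails to equilibrate. We prove that this is the only obstruction to the equilibration of the ensemble. Weak modes cannot add up to a large mean square signal in any bounded observable, however many of them there are and however their frequencies are arranged.

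This leads to the following improvement of \eqref{eq:Vogel}. For all $\rho$, all bounded $B$ and all $T\in(0,\infty]$, the error is at most a universal constant times
\begin{align}
\|B\|\left(\sqrt{\eta_T/\delta}+\sqrt{L\tr\rho^2}+L\|\rho\|\right),\qquad L=\log\frac{16}{\varepsilon\delta}.
\end{align}
Theorem~\ref{thm:main} gives this with a refinement $\chi_T\leq2\eta_T$ in place of $\eta_T$. Theorem~\ref{thm:converse} is the converse. It shows that $\chi_T$ equals the worst-case time variance of the ensemble up to a factor of 2, and it characterizes normal typicality with no assumption on $\rho$. Theorem~\ref{thm:relative} bounds relative errors, for instance of the weights $\|P_\nu\psi_t\|^2$.

\subsection{Structure of the Paper}

Section~\ref{sec:background} collects the definitions. The theorems, their comparison with earlier bounds and several examples are in Section~\ref{sec:main}. Section~\ref{sec:proofs} contains the proofs and Section~\ref{sec:conclusion} a summary.

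\section{Background and Mathematical Setup}\label{sec:background}

Throughout, $\Hilbert$ is a separable Hilbert space with unit sphere $\mathbb S(\Hilbert)$. We fix a density matrix $\rho=\sum_jp_j|j\rangle\langle j|$, where $(|j\rangle)$ is an orthonormal basis and $p_1\geq p_2\geq\dots$ (with $p_2:=0$ if $\dim\Hilbert=1$). We write $\varphi:=|1\rangle$ for the leading eigenvector.

\paragraph{Measures of ``most'' and time averages.}
A statement holds for $(1-\varepsilon)$-most $\psi_0$ if it fails with $\GAP(\rho)$-probability at most $\varepsilon$. It holds for $(1-\delta)$-most $t\in[0,T]$ if it fails on a set of Lebesgue measure at most $\delta T$. We allow $T=\infty$, in which case the exceptional subset of $[0,\infty)$ must have upper density at most $\delta$. We put $\langle f\rangle_T:=T^{-1}\int_0^Tf(t)\,dt$ and $\langle f\rangle_\infty:=\lim_{T\to\infty}\langle f\rangle_T$.

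\paragraph{Norms.}
The operator, Hilbert--Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_{\tr}$. For a positive trace class operator $\tau$ and a bounded operator $A$, let
\begin{align}
\|A\|_\tau^2:=\tfrac12\tr\bigl(\tau(A^*A+AA^*)\bigr)\leq\|A\|^2\tr\tau.
\end{align}

\paragraph{GAP measure.}
Let $(u_k)$ be any orthonormal basis, and let $z_k$ be independent standard complex Gaussians, so that $\EE|z_k|^2=1$. The series
\begin{align}\label{eq:Psi}
\Psi=\sum_kz_k\,\rho^{1/2}u_k
\end{align}
converges almost surely and in $L^2$. Its law is the centered complex Gaussian measure with covariance $\rho$, whichever basis is used. The measure $\GAP(\rho)$ on $\mathbb S(\Hilbert)$ is defined by its expectation \cite{GLTZ06,Tum20},
\begin{align}\label{eq:GAP}
\EE_\rho F(\psi):=\EE\bigl[\|\Psi\|^2F(\Psi/\|\Psi\|)\bigr].
\end{align}

\paragraph{The Hamiltonian.}
Our only assumption on the self-adjoint operator $H$ is that it has pure point spectrum, $H=\sum_{e\in\cE}e\,\Pi_e$. We set $\Pi_x:=0$ for $x\notin\cE$ and $q_e:=\tr(\rho\Pi_e)$. For vectors $\psi_0$, trace class operators $\xi$ and bounded operators $B$, we write
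\begin{align*}
\psi_t=e^{-iHt}\psi_0,\quad\xi_t=e^{-iHt}\xi e^{iHt},\quad\bar\xi=\sum_e\Pi_e\xi\Pi_e,\quad B(t)=e^{iHt}Be^{-iHt},
\end{align*}
and $M_{\rho B}:=\tr(\bar\rho B)$.

As in \cite{Vogel}, $\cE_B$ is the set of $e$ with $\Pi_eB\neq0$ or $B\Pi_e\neq0$, $d_{E,B}:=|\cE_B|$ and $D_{E,B}:=\sup_{e\in\cE_B}\tr\Pi_e$. Among the ordered pairs $e\neq e'$ in $\cE_B$, let $D_{G,B}$ be the largest number that share one value of $e-e'$, and $G_B(\kappa)$ the largest number for which $e-e'$ lies in one interval $[E,E+\kappa)$. Any of these quantities may be infinite. We abbreviate
\begin{align}
\Gamma_{T,B}:=\inf_{\kappa>0}G_B(\kappa)\Bigl(1+\frac8{\kappa T}\Bigr)\quad(T<\infty),\qquad\Gamma_{\infty,B}:=D_{G,B}.
\end{align}
The projection $Q_B:=\sum_{e\in\cE_B}\Pi_e$ commutes with the dynamics and satisfies $B=Q_BBQ_B$.

\paragraph{Almost periodicity.}
A trace class operator $\xi$ is the trace norm limit of its compressions to finitely many eigenspaces of $H$. Hence $t\mapsto\xi_t$ is a uniform limit of trigonometric polynomials, and
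\begin{align}\label{eq:modes}
\langle e^{i\omega t}\xi_t\rangle_\infty=\sum_e\Pi_e\xi\Pi_{e-\omega}.
\end{align}
In particular, $t\mapsto\tr(\xi_tB)$ is almost periodic in Bohr's sense. We use the following standard facts \cite[Section~VI.5]{Katznelson}. A continuous function of finitely many almost periodic functions is almost periodic. An almost periodic $g$ has a mean $\langle g\rangle_\infty$ and satisfies Parseval's identity $\langle|g|^2\rangle_\infty=\sum_\omega|\langle e^{i\omega t}g\rangle_\infty|^2$. If this quantity is zero, then $g$ vanishes identically.

\paragraph{Fourier modes.}
For a density matrix $\sigma$ and $T\in(0,\infty]$, let
\begin{align}
\eta_T(\sigma):=\sup_{\omega\in\mathbb R}\bigl\|\langle e^{i\omega t}(\sigma_t-\bar\rho)\rangle_T\bigr\|_{\tr},\qquad\eta_T:=\eta_T(\rho),\qquad\eta_T^\varphi:=\eta_T(|\varphi\rangle\langle\varphi|).
\end{align}
The trace norms of the modes \eqref{eq:modes} appear as measures of asymmetry in work of Marvian and Spekkens \cite{MS14}. Relative to an operator $B$ we define
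\begin{align}
X_{T,B}(\omega):=Q_B\langle e^{i\omega t}(\rho_t-\bar\rho)\rangle_TQ_B,\qquad\eta_{T,B}:=\sup_\omega\|X_{T,B}(\omega)\|_{\tr}\leq\eta_T.
\end{align}
We call a positive trace class operator $\tau$ a \textit{majorant} of a family $X(\omega)$ of trace class operators if
\begin{align}
|\tr(X(\omega)A)|\leq\|A\|_\tau\qquad\text{for all $\omega\in\mathbb R$ and all bounded $A$}.
\end{align}
Finally,
\begin{align}
\chi_{T,B}:=\inf\{\tr\tau:\tau\text{ is a majorant of }X_{T,B}\},\qquad\chi_T:=\chi_{T,I}.
\end{align}
Since $\|Q_BAQ_B\|_\tau\leq\|A\|_{Q_B\tau Q_B}$, we have $\chi_{T,B}\leq\chi_T$.

\section{Main Result}\label{sec:main}

\subsection{Statement}

\begin{thm}[Normal typicality without conditions on the gaps]\label{thm:main}
Let $\rho$ be any density matrix and $B$ any bounded operator. Let $T\in(0,\infty]$, $\varepsilon,\delta\in(0,1]$ and $L:=\log(16/(\varepsilon\delta))$. Then $(1-\varepsilon)$-most $\psi_0$ have the property that, for $(1-\delta)$-most $t\in[0,T]$,
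\begin{align}\label{eq:main}
\bigl|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}\bigr|\leq\|B\|\left(2\sqrt{\frac{\chi_{T,B}}{\delta}}+6\max\Bigl\{\sqrt{L\tr\rho^2},\,2L\|\rho\|\Bigr\}\right).
\end{align}
The number $\chi_{T,B}$ satisfies both
\begin{align}
\chi_{T,B}&\leq2\eta_{T,B}\qquad\text{and}\label{eq:chi eta}\\
\chi_{T,B}&\leq\Gamma_{T,B}\sum_{e\in\cE_B}q_e^2\leq\Gamma_{T,B}D_{E,B}\tr\rho^2.\label{eq:chi gaps}
\end{align}
\end{thm}

For the converse, we consider the worst-case errors of the pure states and of the ensemble,
\begin{align}
\Delta_T&:=\sup_{\|B\|\leq1}\EE_\rho\bigl\langle\,|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}|\,\bigr\rangle_T,\\
V_T&:=\sup_{\|B\|\leq1}\bigl\langle\,|\tr(\rho_tB)-M_{\rho B}|^2\bigr\rangle_T.
\end{align}

\begin{thm}[Two-sided bounds]\label{thm:converse}
Let $N_T:=\max\{\eta_T,\;p_1\eta_T^\varphi,\;p_2\}$. For every $H$ with pure point spectrum, every $\rho$ and every $T\in(0,\infty]$,
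\begin{align}
\tfrac1{20}N_T&\leq\Delta_T\leq4\sqrt{N_T},\label{eq:Delta}\\
\tfrac12\chi_T&\leq V_T\leq2\chi_T.\label{eq:V}
\end{align}
\end{thm}

\begin{cor}[Criterion for normal typicality]\label{cor}
For a sequence of systems $(\Hilbert^{(n)},H^{(n)},\rho^{(n)},T^{(n)})$, the following are equivalent.
\begin{itemize}
\item[(i)] For all $\varepsilon,\delta,r>0$ there is an $n_0$ such that, for $n\geq n_0$ and each $B$ with $\|B\|\leq1$, $(1-\varepsilon)$-most $\psi_0$ satisfy $|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}|\leq r$ for $(1-\delta)$-most $t\in[0,T^{(n)}]$.
\item[(ii)] $N_T\to0$ along the sequence.
\end{itemize}
If $\|\rho^{(n)}\|\to0$, both are equivalent to $\eta_T\to0$.
\end{cor}

\begin{thm}[Relative errors]\label{thm:relative}
In the setting of Theorem~\ref{thm:main}, let $0\leq B\leq I$ and $T=\infty$. Then \eqref{eq:main} may be replaced by
\begin{align}\label{eq:relative}
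\bigl|\langle\psi_t|B|\psi_t\rangle-M_{\rho B}\bigr|\leq\sqrt{M_{\rho B}}\left(3\sqrt{\frac{\eta_{\infty,B}}\delta}+2\sqrt{L\|\rho\|}\right)+6L\|\rho\|.
\end{align}
Moreover, $\eta_{\infty,B}\leq D_{E,B}D_{G,B}\|\rho\|$.
\end{thm}

\subsection{Discussion}

\begin{rmk}{\it Recovering the earlier bounds.}
Assume $d_{E,B}\geq2$, as otherwise $\langle\psi_t|B|\psi_t\rangle$ does not depend on $t$. Put $K:=D_{E,B}\Gamma_{T,B}\geq1$. This is at most the spectral factor in \cite{Vogel}, for finite as well as infinite $T$. Whenever one of Vogel's bounds is below the trivial value $2\|B\|$, we have $L\|\rho\|\leq1/4$, so the maximum in \eqref{eq:main} is at most $\sqrt{L\|\rho\|}$. Since $1\leq L\leq(\log16)/(\varepsilon\delta)$, the right-hand side of \eqref{eq:main} is then at most
\begin{align*}
\|B\|\left(\min\Bigl\{\frac{144}{\varepsilon\delta},\frac{64L}\delta\Bigr\}K\|\rho\|\right)^{1/2}.
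\end{align*}
Thus Theorem~\ref{thm:main} implies all three bounds of \cite[Theorem~1]{Vogel}.

More generally, suppose that $\langle|\tr(\rho_tB)-M_{\rho B}|^2\rangle_T\leq b\|B\|^2$ has been shown for all $B$, by any method. Then \eqref{eq:V} gives $\chi_T\leq2b$. So, up to a constant factor, Theorem~\ref{thm:main} contains every equilibration bound of this form, including those of \cite{Short11,SF12,RK12}.
\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Maximally degenerate gaps.}
Let $D$ be an odd prime and $H=\mathrm{diag}(0,1,\dots,D-1)$. Let $P$ project onto the span of the vectors $D^{-1/2}(e^{2\pi isn/D})_{n=0}^{D-1}$, where $s$ runs through the $d=(D-1)/2$ nonzero squares modulo $D$, and let $\rho=P/d$. Then $\bar\rho=I/D$. The system starts far from equilibrium, since $\tr(\rho P)=1$ and $M_{\rho P}<1/2$.

The gap $1$ occurs $D-1$ times. Its degeneracy times $\|\rho\|$, $\sum_eq_e^2$ or $\max_eq_e$ is at least $1-1/D$, so the bounds of \cite{Vogel,TTV23,SF12,RK12} do not tend to zero. On the other hand, Gauss's evaluation of quadratic sums shows that each off-diagonal entry of $\rho$ has modulus at most $(\sqrt D+1)/(2dD)$. Each mode \eqref{eq:modes} with $\omega\neq0$ has fewer than $D$ nonzero entries, and therefore
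\begin{align*}
\eta_\infty\leq\frac1{\sqrt D-1}.
\end{align*}
Hence normal typicality holds for all observables as $D\to\infty$.
\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Infinitely many contributing levels.}
In \cite[Remark~4]{Vogel} it is suggested that the assumption $d_{E,B}<\infty$ cannot be dropped entirely, because accumulating gaps might destroy equilibration. By \eqref{eq:chi gaps}, only exact degeneracies matter when $T=\infty$. Moreover, $\eta_T\to\eta_\infty$ as $T\to\infty$, so accumulating gaps can only delay equilibration. For finitely many levels this limit follows from $|\langle e^{ixt}\rangle_T|\leq\min\{1,2/(|x|T)\}$. It extends to the general case because the trace norm approximation of $\rho_t-\bar\rho$ is uniform in $t$.
\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Each term in \eqref{eq:main} is needed.}
The factor $\delta^{-1/2}$ cannot be improved. Take $\alpha_1,\dots,\alpha_m>0$ with $1,\alpha_1,\dots,\alpha_m$ rationally independent. Let $\Omega$ be the diagonal matrix with the $nm$ entries $j+\alpha_l$, where $1\leq j\leq n$ and $1\leq l\leq m$. On $\mathbb C^{nm}\otimes\mathbb C^2\otimes\mathbb C^R$, put
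\begin{align*}
H=\Omega\otimes\begin{pmatrix}1&0\\0&0\end{pmatrix}\otimes I,\quad
\rho=\frac{1}{2nmR}\,I\otimes\begin{pmatrix}1&1\\1&1\end{pmatrix}\otimes I,\quad
B=I\otimes\begin{pmatrix}0&1\\0&0\end{pmatrix}\otimes I.
\end{align*}
Then $\eta_\infty=1/(2nm)$, $M_{\rho B}=0$ and $\tr(\rho_tB)=\eta_\infty\sum_je^{ijt}\sum_le^{i\alpha_lt}$. By the Kronecker--Weyl theorem, the phases $t,\alpha_1t,\dots,\alpha_mt$ are independent and uniform under the time average. The first sum exceeds $n/2$ in modulus if $t$ is within $1/n$ of $2\pi\mathbb Z$. The second exceeds $\sqrt{m/2}$ with probability at least $1/8$, by the Paley--Zygmund inequality. So $|\tr(\rho_tB)|>(32m)^{-1/2}$ on a set of lower density at least $1/(8\pi n)$.

As $R\to\infty$, the pure states follow the ensemble, by Proposition~\ref{prop:GAP}(a) and Lemma~\ref{lem:swap} below. For $\delta=1/(27n)$ and large $R$, most $\psi_0$ therefore have an error above $\frac1{25}\sqrt{\eta_\infty/\delta}$ for more than a fraction $\delta$ of the time.

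For the other two terms, take $H=0$. If $\rho=I/D$ and $B$ is traceless and diagonal with entries $\pm1$, then $\langle\psi|B|\psi\rangle/\sqrt{\tr\rho^2}$ becomes standard normal as $D\to\infty$. If $B=|\varphi\rangle\langle\varphi|$ and $p_1\to0$ with $\tr\rho^2\leq2p_1^2$, then $\langle\psi|B|\psi\rangle/\|\rho\|$ becomes exponentially distributed. Both limits follow from \eqref{eq:GAP}, as $\|\Psi\|^2\to1$ in $L^2$. For small $\varepsilon$ they force errors of order $\sqrt{\log(1/\varepsilon)\tr\rho^2}$ and $\log(1/\varepsilon)\|\rho\|$, respectively.
\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Small macro states.}
Let $B=P_\nu$ and $K=D_{E,B}D_{G,B}\geq1$, and fix $\varepsilon$ and $\delta$. The bound \eqref{eq:Vogel} gives a small relative error if $M_{\rho P_\nu}\gg\sqrt{K\|\rho\|}$. By Theorem~\ref{thm:relative}, it suffices that $M_{\rho P_\nu}\gg K\|\rho\|$, or even that $M_{\rho P_\nu}\gg\eta_{\infty,B}+\|\rho\|$. The last example of the previous remark shows that the relative error can be of order one when $M_{\rho B}=\|\rho\|$.
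\hfill$\diamond$
\end{rmk}

\begin{rmk}{\it Scope of the converse.}
Theorem~\ref{thm:converse} concerns the worst bounded observable. A particular observable may equilibrate although $N_T$ is large. We also make no claim that $N_T$ becomes small on realistic time scales, and extremely slow observables are known to exist \cite{GHT13,MGLFS14}.
\hfill$\diamond$
\end{rmk}

\subsection{Outline of the Proof}

We compare $\langle\psi_t|B|\psi_t\rangle$ with $\tr(\rho_tB)$, and $\tr(\rho_tB)$ with $M_{\rho B}$, as in the second finite-time argument of \cite{Vogel}.

The main new step concerns $g(t)=\tr(\rho_tB)-M_{\rho B}$. In $g(t+s)$ we let the state evolve for the time $t$ and the observable for the time $s$. A windowed Fourier transform of $g$ then factorizes into a mode of the state and a mode of the observable. A majorant controls the first factor uniformly in the frequency, and Plancherel's theorem sums the second over all frequencies. Two choices of majorant give \eqref{eq:chi eta} and \eqref{eq:chi gaps}. The noncommutative little Grothendieck inequality shows that the method loses only a constant.

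For the pure states, we use that neither the sign of a quadratic form nor its first absolute moment is affected by the normalization in \eqref{eq:GAP}. This reduces the estimates we need to Gaussian computations. Almost periodicity then allows us to exchange ``most $t$'' and ``most $\psi_0$'' even for $T=\infty$. For general statements this exchange is invalid, as shown in \cite[Remark~2]{Vogel}.

\section{Proofs}\label{sec:proofs}

We first derive the theorems from two propositions, one about the ensemble and one about the GAP measure. These are proved in Sections~\ref{sec:ensemble} and~\ref{sec:GAP}. The lemmas are proved in Section~\ref{sec:lemmas}.

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:relative}}

\begin{prop}\label{prop:ensemble}
Let $B$ be bounded, $T\in(0,\infty]$ and $g(t):=\tr(\rho_tB)-M_{\rho B}$.
\begin{itemize}
\item[(a)] $\langle|g|^2\rangle_T\leq2\chi_{T,B}\|B\|^2$.
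\item[(b)] $\langle|\tr(\sigma_tB)-M_{\rho B}|^2\rangle_T\leq4\eta_T(\sigma)\|B\|^2$ for every density matrix $\sigma$.
\item[(c)] $\langle|g|^2\rangle_\infty\leq\eta_{\infty,B}\|B\|_{\bar\rho}^2$.
\item[(d)] The inequalities \eqref{eq:chi eta} and \eqref{eq:chi gaps} hold.
\end{itemize}
\end{prop}

\begin{prop}\label{prop:GAP}
Let $\psi$ be $\GAP(\rho)$-distributed, $B$ bounded, $m:=\tr(\rho B)$ and $L>0$. Put $\ell:=L\|\rho\|$ and $\theta:=\max\{\sqrt{L\tr\rho^2},2\ell\}$.
\begin{itemize}
\item[(a)] $|\langle\psi|B|\psi\rangle-m|>4\sqrt2\,\|B\|\theta$ with probability at most $8e^{-L}$.
\item[(b)] If $0\leq B\leq I$, then $|\langle\psi|B|\psi\rangle-m|>2\sqrt{\ell m}+4\ell$ with probability at most $4e^{-L}$.
\item[(c)] $\frac19S(B)\leq\EE_\rho|\langle\psi|B|\psi\rangle|\leq S(B)$, where
\begin{align*}
S(B):=\Bigl(|\tr(\rho B)|^2+\sum_{j,k}p_jp_k|\langle j|B|k\rangle|^2\Bigr)^{1/2}.
\end{align*}
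\end{itemize}
\end{prop}

\begin{lemma}\label{lem:swap}
Let $F:\mathbb S(\Hilbert)\times\mathbb R\to\mathbb R$ be continuous, and almost periodic in $t$ for each $\psi_0$. Suppose that $\GAP(\rho)\{F(\cdot,t)>0\}\leq\varepsilon\delta/2$ for every $t$. Then, for each $s>0$ and $T\in(0,\infty]$, $(1-\varepsilon)$-most $\psi_0$ satisfy $F(\psi_0,t)\leq s$ for $(1-\delta/2)$-most $t\in[0,T]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\|B\|=1$. Let $m_t:=\tr(\rho_tB)$ and
\begin{align*}
F(\psi_0,t):=|\langle\psi_t|B|\psi_t\rangle-m_t|-4\sqrt2\,\theta.
\end{align*}
Since $8e^{-L}=\varepsilon\delta/2$, Proposition~\ref{prop:GAP}(a) for $B(t)$ shows that $F$ satisfies the hypothesis of Lemma~\ref{lem:swap}. Take $s=(6-4\sqrt2)\theta>0$. Then $(1-\varepsilon)$-most $\psi_0$ satisfy $|\langle\psi_t|B|\psi_t\rangle-m_t|\leq6\theta$ for $(1-\delta/2)$-most $t$.

By Proposition~\ref{prop:ensemble}(a) and Markov's inequality, $|m_t-M_{\rho B}|\leq2\sqrt{\chi_{T,B}/\delta}$ for $(1-\delta/2)$-most $t$. This includes the case $\chi_{T,B}=0$, where $g$ vanishes on the whole interval. Adding the two estimates gives \eqref{eq:main}. The remaining claims are Proposition~\ref{prop:ensemble}(d).
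\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relative}]
Write $M=M_{\rho B}$. As $\|B\|_{\bar\rho}^2=\tr(\bar\rho B^2)\leq M$, Proposition~\ref{prop:ensemble}(c) gives
\begin{align*}
|m_t-M|\leq a:=\sqrt{2\eta_{\infty,B}M/\delta}
\end{align*}
for $(1-\delta/2)$-most $t$. By Proposition~\ref{prop:GAP}(b), Lemma~\ref{lem:swap} applies to
$F=|\langle\psi_t|B|\psi_t\rangle-m_t|-2\sqrt{\ell m_t}-4\ell$, and we take $s=\ell$. For $(1-\varepsilon)$-most $\psi_0$ and $(1-\delta)$-most $t$, we obtain
\begin{align*}
|\langle\psi_t|B|\psi_t\rangle-M|\leq a+2\sqrt{\ell(M+a)}+5\ell\leq2a+2\sqrt{\ell M}+6\ell,
\end{align*}
using $2\sqrt{\ell a}\leq\ell+a$. This implies \eqref{eq:relative}.

Finally, $X_{\infty,B}(0)=0$. For $\omega\neq0$, by \eqref{eq:modes}, $X_{\infty,B}(\omega)$ is a sum of at most $D_{G,B}$ operators $\Pi_e\rho\Pi_{e'}$. Each has rank at most $D_{E,B}$ and norm at most $\|\rho\|$, which gives the bound on $\eta_{\infty,B}$.
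\end{proof}

\subsection{Proofs of Theorem~\ref{thm:converse} and Corollary~\ref{cor}}

We quote the following theorem of Pisier and Haagerup, see \cite{Haagerup85} and \cite[Section~8]{Pisier12}. It is used only for the lower bound in \eqref{eq:V}.

\begin{thm}[Noncommutative little Grothendieck inequality]\label{thm:GT}
Let $u$ be a bounded linear map from a $C^*$-algebra $\mathcal A$ to a Hilbert space. There are states $f_1,f_2$ on $\mathcal A$ such that $\|u(A)\|^2\leq\|u\|^2\bigl(f_1(A^*A)+f_2(AA^*)\bigr)$ for all $A\in\mathcal A$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Let $\|B\|\leq1$ and $A_t:=B(t)-M_{\rho B}I$, so that $\|A_t\|\leq2$. Put
\begin{align*}
g(t):=\tr(\rho A_t)=\tr\bigl((\rho_t-\bar\rho)B\bigr),\qquad g^\varphi(t):=\langle\varphi|A_t|\varphi\rangle=\tr\bigl((|\varphi_t\rangle\langle\varphi_t|-\bar\rho)B\bigr).
\end{align*}
For $(j,k)\neq(1,1)$ we have $p_jp_k\leq p_2(p_j+p_k)$. These terms therefore contribute at most $2p_2\|A_t\|^2\leq8p_2$ to $S(A_t)^2$, and
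\begin{align*}
|g|^2+p_1^2|g^\varphi|^2\leq S(A_t)^2\leq|g|^2+p_1^2|g^\varphi|^2+8p_2.
\end{align*}
Proposition~\ref{prop:GAP}(c), Fubini's theorem and the Cauchy--Schwarz inequality now give
\begin{align}\label{eq:sandwich}
\tfrac19\max\bigl\{\langle|g|\rangle_T,\,p_1\langle|g^\varphi|\rangle_T\bigr\}
&\leq\EE_\rho\bigl\langle|\langle\psi_0|A_t|\psi_0\rangle|\bigr\rangle_T\nonumber\\
&\leq\bigl(\langle|g|^2\rangle_T+p_1^2\langle|g^\varphi|^2\rangle_T+8p_2\bigr)^{1/2}.
\end{align}
This holds for finite $T$, and then for $T=\infty$ by dominated convergence. By Proposition~\ref{prop:ensemble}(b), the last expression is at most $(4\eta_T+4p_1^2\eta_T^\varphi+8p_2)^{1/2}\leq4\sqrt{N_T}$. This is the upper bound in \eqref{eq:Delta}.

For the lower bound, note that $\langle|g|\rangle_T\geq|\langle e^{i\omega t}g\rangle_T|$. The supremum of the right-hand side over $\omega$ and $B$ is $\eta_T$, by the duality of trace norm and operator norm. The same argument applies to $g^\varphi$. Thus \eqref{eq:sandwich} yields $\Delta_T\geq\frac19\max\{\eta_T,p_1\eta_T^\varphi\}$.

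To show $\Delta_T\geq p_2/20$, we construct a conserved observable that fluctuates with $\psi_0$. Assume $p_2>0$. Let $P$ project onto the span of $|1\rangle$ and $|2\rangle$, and let $s_1,s_2,s_3$ be the Pauli matrices on this span, extended by zero. Every vector $v$ satisfies $\sum_a\langle v|s_a|v\rangle^2=\|Pv\|^4$, hence $\sum_a|\langle v|s_a|v\rangle|\geq\|Pv\|^2$. Summing over an orthonormal eigenbasis $(v_n)$ of $H$, we find an index $a$ with $\sum_n|\langle v_n|s_a|v_n\rangle|\geq2/3$. Choose
\begin{align*}
B:=\sum_n\sgn\bigl(\langle v_n|s_a|v_n\rangle\bigr)\,|v_n\rangle\langle v_n|.
\end{align*}
Then $A_t=A_0$ for all $t$. Since $\tr s_a=0$, we have $\tr(s_aA_0)=\tr(s_aB)\geq2/3$. With $\|s_a\|_2=\sqrt2$, this gives
\begin{align*}
S(A_0)\geq p_2\|PA_0P\|_2\geq\frac{\sqrt2}3\,p_2.
\end{align*}
By Proposition~\ref{prop:GAP}(c), $\Delta_T\geq\sqrt2\,p_2/27\geq p_2/20$. This proves \eqref{eq:Delta}.

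The upper bound in \eqref{eq:V} follows from Proposition~\ref{prop:ensemble}(a) and $\chi_{T,B}\leq\chi_T$. For the lower bound, let $\mathcal A$ be the algebra of compact operators, whose states are given by density matrices. Let $u(A)$ be the function $t\mapsto\tr((\rho_t-\bar\rho)A)$. We regard it as an element of the Hilbert space completion of the almost periodic functions with respect to $\langle|\cdot|^2\rangle_T^{1/2}$. Then $\|u\|^2\leq V_T$, and $\|u(A^*)\|=\|u(A)\|$ because $\rho_t-\bar\rho$ is self-adjoint.

Let $\sigma_1,\sigma_2$ be the density matrices provided by Theorem~\ref{thm:GT}, and put $\tau:=V_T(\sigma_1+\sigma_2)$. Averaging the inequalities for $A$ and $A^*$ gives
\begin{align*}
|\tr(X_{T,I}(\omega)A)|=|\langle e^{i\omega t}u(A)\rangle_T|\leq\|u(A)\|\leq\|A\|_\tau
\end{align*}
for compact $A$. For bounded $A$, apply this to $R_nAR_n$, where the finite rank projections $R_n$ increase to $I$, and pass to the limit in the two outer terms. So $\tau$ is a majorant, and $\chi_T\leq\tr\tau=2V_T$.
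\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If $\Delta_T\leq r\varepsilon\delta$, two applications of Markov's inequality give the property in (i). Conversely, that property implies $\Delta_T\leq r+2\delta+2\varepsilon$, since the error never exceeds $2$. So (i) is equivalent to $\Delta_T\to0$, and by \eqref{eq:Delta} to (ii). The last claim follows from $\eta_T\leq N_T\leq\max\{\eta_T,2\|\rho\|\}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ensemble}}\label{sec:ensemble}

The first lemma turns a bound on single frequencies into a bound on the time variance. The second one produces majorants.

\begin{lemma}\label{lem:Plancherel}
Let $\xi$ be trace class, $T\in(0,\infty]$, and let $\tau$ be a majorant of $X(\omega):=\langle e^{i\omega t}\xi_t\rangle_T$. For every bounded $B$,
\begin{align}
\langle|\tr(\xi_tB)|^2\rangle_T\leq2\|B\|^2\tr\tau.
\end{align}
If $T=\infty$, the right-hand side can be replaced by the smaller quantity $\|B\|_{\bar\tau}^2$.
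\end{lemma}

\begin{lemma}\label{lem:dominate}
Let $X$ and $\tau\geq0$ be trace class, and suppose that $\tau$ \emph{dominates} $X$ in the sense that $|\langle x|X|y\rangle|^2\leq\langle x|\tau|x\rangle\langle y|\tau|y\rangle$ for all $x,y\in\Hilbert$. Then $|\tr(XA)|^2\leq\|X\|_{\tr}\|A\|_\tau^2$ for every bounded $A$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:ensemble}]
(a) Let $\xi=Q_B(\rho-\bar\rho)Q_B$. Then $g(t)=\tr(\xi_tB)$, and the modes of $\xi$ are the $X_{T,B}(\omega)$. Apply Lemma~\ref{lem:Plancherel} and take the infimum over $\tau$.

(b) Every positive operator dominates itself. Together with the Cauchy--Schwarz inequality, this gives
\begin{align*}
\bigl|\bigl\langle e^{i\omega t}\langle x|\sigma_t-\bar\rho|y\rangle\bigr\rangle_T\bigr|
&\leq\Bigl\langle\sqrt{\langle x|\sigma_t|x\rangle\langle y|\sigma_t|y\rangle}+\sqrt{\langle x|\bar\rho|x\rangle\langle y|\bar\rho|y\rangle}\Bigr\rangle_T\\
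&\leq\sqrt{\langle x|\tau_\sigma|x\rangle\langle y|\tau_\sigma|y\rangle},
\end{align*}
where $\tau_\sigma:=\langle\sigma_t\rangle_T+\bar\rho$. This operator has trace $2$ and does not depend on $\omega$. By Lemma~\ref{lem:dominate}, $\eta_T(\sigma)\tau_\sigma$ is a majorant of the modes of $\xi=\sigma-\bar\rho$. The claim follows from Lemma~\ref{lem:Plancherel}.

(c) We have $X_{\infty,B}(0)=0$ and $X_{\infty,B}(\omega)=\langle e^{i\omega t}Q_B\rho_tQ_B\rangle_\infty$ for $\omega\neq0$. As in (b), these operators are dominated by $Q_B\bar\rho Q_B\leq\bar\rho$. So $\eta_{\infty,B}\bar\rho$ is a majorant, and the second part of Lemma~\ref{lem:Plancherel} applies.

(d) By the computation in (b), $Q_B\tau_\rho Q_B$ dominates every $X_{T,B}(\omega)$. Thus $\eta_{T,B}Q_B\tau_\rho Q_B$ is a majorant, which proves \eqref{eq:chi eta}.

For \eqref{eq:chi gaps} we recast the gap counting of \cite{Short11,SF12} as a choice of majorant. Assume $\Gamma_{T,B}<\infty$. Let $A$ be bounded and $a_{ee'}:=\tr(\Pi_e\rho\Pi_{e'}A)=\tr(\rho^{1/2}\Pi_{e'}A\Pi_e\rho^{1/2})$. By the Cauchy--Schwarz inequality,
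\begin{align*}
|a_{ee'}|\leq\sqrt{q_{e'}}\,\|\Pi_{e'}A\Pi_e\rho^{1/2}\|_2\qquad\text{and}\qquad|a_{ee'}|\leq\sqrt{q_e}\,\|\rho^{1/2}\Pi_{e'}A\Pi_e\|_2.
\end{align*}
Multiplying these bounds and using $xy\leq(x^2+y^2)/2$, we get
\begin{align*}
|a_{ee'}|^2\leq\tfrac12q_e\|\Pi_{e'}A\Pi_e\rho^{1/2}\|_2^2+\tfrac12q_{e'}\|\rho^{1/2}\Pi_{e'}A\Pi_e\|_2^2.
\end{align*}
We sum first over $e'$ in the first term and first over $e$ in the second. The result is
\begin{align*}
\sum_{e,e'\in\cE_B}|a_{ee'}|^2\leq\|A\|_{\tau_0}^2,\qquad\tau_0:=\sum_{e\in\cE_B}q_e\,\Pi_e\rho\Pi_e,\qquad\tr\tau_0=\sum_{e\in\cE_B}q_e^2.
\end{align*}
Let $w_{ee'}:=\langle e^{i(\omega-e+e')t}\rangle_T$. Then $\tr(X_{T,B}(\omega)A)=\sum w_{ee'}a_{ee'}$, where the sum runs over $e\neq e'$ in $\cE_B$ and is taken as a limit over finite sets of levels. We claim that $\sum|w_{ee'}|^2\leq\Gamma_{T,B}$.

For $T=\infty$ this is the definition of $D_{G,B}$. For $T<\infty$, the inequality $|w_{ee'}|^2>y$ confines $e-e'$ to an open interval of length $4/(T\sqrt y)$. Since $|w_{ee'}|\leq1$, for every $\kappa>0$,
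\begin{align*}
\sum|w_{ee'}|^2\leq\int_0^1G_B(\kappa)\Bigl(1+\frac4{\kappa T\sqrt y}\Bigr)dy=G_B(\kappa)\Bigl(1+\frac8{\kappa T}\Bigr),
\end{align*}
which proves the claim. By the Cauchy--Schwarz inequality, $\Gamma_{T,B}\tau_0$ is a majorant. This is the first inequality in \eqref{eq:chi gaps}. The second follows from $q_e^2\leq\tr(\Pi_e)\tr(\Pi_e\rho^2)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:GAP}}\label{sec:GAP}

The tail bounds rest on the following lemma. It adapts to GAP measures the usual exponential moment argument for Gaussian quadratic forms \cite{HW71,LM00}.

\begin{lemma}\label{lem:Chernoff}
Let $A$ be bounded and self-adjoint, $Y:=\rho^{1/2}A\rho^{1/2}$ and $L>0$. Suppose that $r:=-\tr Y$ is positive and that $r\geq\max\{2\sqrt L\,\|Y\|_2,\,4L\|Y\|\}$. Then
\begin{align}
\GAP(\rho)\{\langle\psi|A|\psi\rangle>0\}\leq2e^{-L}.
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:GAP}]
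(a) First let $B$ be self-adjoint with $\|B\|\leq1$, and put $r=4\theta$. The event $\langle\psi|B|\psi\rangle>m+r$ is empty if $m+r\geq1$. Otherwise, $A:=B-(m+r)I$ has norm at most $2$. Then $\tr Y=-r$, $\|Y\|\leq2\|\rho\|$ and
\begin{align*}
\|Y\|_2^2=\sum_{j,k}p_jp_k|\langle j|A|k\rangle|^2\leq\sum_{j,k}\frac{p_j^2+p_k^2}2|\langle j|A|k\rangle|^2\leq4\tr\rho^2.
\end{align*}
So Lemma~\ref{lem:Chernoff} bounds the probability of the event by $2e^{-L}$. For a general $B$ of norm one, apply this to the four operators $\pm(B+B^*)/2$ and $\pm(B-B^*)/(2i)$. The claim follows by a union bound and scaling.

(b) Put $r=2\sqrt{\ell m}+4\ell$ and $A=\pm(B-mI)-rI$. The event $\langle\psi|A|\psi\rangle>0$ is empty unless $m\pm r\in[0,1]$. In that case $\|A\|\leq1$ and $r\leq1$. Hence $4L\|Y\|\leq4\ell\leq r$ and
\begin{align*}
4L\|Y\|_2^2\leq4\ell\tr(\rho A^2)=4\ell\bigl(\tr(\rho B^2)-m^2+r^2\bigr)\leq4\ell(m+r)\leq r^2.
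\end{align*}
Now apply Lemma~\ref{lem:Chernoff} for both signs.

(c) The two factors $\|\Psi\|^2$ in \eqref{eq:GAP} cancel, so
\begin{align*}
\EE_\rho|\langle\psi|B|\psi\rangle|=\EE|\langle\Psi|B|\Psi\rangle|.
\end{align*}
Take $u_k=|k\rangle$ in \eqref{eq:Psi}, let $\Psi_n$ be the partial sums, and put $Z_n:=\langle\Psi_n|B|\Psi_n\rangle$. Then $Z_n\to\langle\Psi|B|\Psi\rangle$ in $L^1$, and Wick's formula gives $\EE|Z_n|^2\to S(B)^2$.

By Gaussian hypercontractivity \cite[Chapter~5]{Janson}, a real polynomial $Z$ of degree at most two in jointly Gaussian variables satisfies $\|Z\|_{L^4}\leq3\|Z\|_{L^2}$. This extends to complex $Z$, because $\|Z\|_{L^4}^2\leq\|\mathrm{Re}\,Z\|_{L^4}^2+\|\mathrm{Im}\,Z\|_{L^4}^2$. H\"older's inequality $\|Z\|_{L^2}^3\leq\|Z\|_{L^1}\|Z\|_{L^4}^2$ then gives $\frac19\|Z_n\|_{L^2}\leq\|Z_n\|_{L^1}\leq\|Z_n\|_{L^2}$. Let $n\to\infty$.
\end{proof}

\subsection{Proofs of the Lemmas}\label{sec:lemmas}

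\begin{proof}[Proof of Lemma~\ref{lem:swap}]
Let $\Phi:=\min\{1,\max\{F,0\}/s\}$. This function lies between the indicator functions of $\{F>s\}$ and $\{F>0\}$. Fubini's theorem gives $\EE_\rho\langle\Phi\rangle_T\leq\varepsilon\delta/2$ for finite $T$. Since $\Phi$ is almost periodic in $t$, the limit $\langle\Phi\rangle_\infty$ exists for every $\psi_0$. By dominated convergence, the same bound therefore holds for $T=\infty$. By Markov's inequality, $\langle\Phi\rangle_T\leq\delta/2$ for $(1-\varepsilon)$-most $\psi_0$. For these $\psi_0$, the times with $F>s$ have relative measure, or upper density, at most $\delta/2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Plancherel}]
Write $g(t)=\tr(\xi_tB)$. First let $T<\infty$, and define the strong integral
\begin{align*}
\widehat B(\omega):=\int_{-T}^Te^{i\omega s}B(s)\,ds.
\end{align*}
Since $\tr(\xi_tB(s))=g(t+s)$,
\begin{align}
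\tr\bigl(X(\omega)\widehat B(\omega)\bigr)=\frac1T\int_0^T\!\int_{-T}^Te^{i\omega(t+s)}g(t+s)\,ds\,dt=\int_{\mathbb R}e^{i\omega x}h(x)g(x)\,dx,
\end{align}
where $h:=T^{-1}\mathbf 1_{[0,T]}*\mathbf 1_{[-T,T]}$. The function $h$ is bounded, has compact support and equals $1$ on $[0,T]$. By Plancherel's theorem and the definition of a majorant,
\begin{align}\label{eq:Pl}
\int_0^T|g|^2\,dt\leq\frac1{2\pi}\int_{\mathbb R}\bigl|\tr\bigl(X(\omega)\widehat B(\omega)\bigr)\bigr|^2d\omega\leq\frac1{2\pi}\int_{\mathbb R}\|\widehat B(\omega)\|_\tau^2\,d\omega.
\end{align}
Now $\|A\|_\tau$ is the norm of $J(A):=2^{-1/2}(A\tau^{1/2},\tau^{1/2}A)$ in the Hilbert space of pairs of Hilbert--Schmidt operators. The function $s\mapsto J(B(s))$ is continuous, and its restriction to $[-T,T]$ has Fourier transform $J(\widehat B(\omega))$. By Plancherel's theorem for Hilbert space valued functions, the right-hand side of \eqref{eq:Pl} equals
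\begin{align*}
\int_{-T}^T\|B(s)\|_\tau^2\,ds\leq2T\|B\|^2\tr\tau.
\end{align*}

For $T=\infty$, let $B_\omega:=\sum_e\Pi_{e-\omega}B\Pi_e$. The sum converges strongly, because its terms have mutually orthogonal supports and mutually orthogonal ranges. By \eqref{eq:modes},
\begin{align*}
\langle e^{i\omega t}g\rangle_\infty=\tr(X(\omega)B)=\tr(X(\omega)B_\omega).
\end{align*}
Moreover, $\sum_\omega B_\omega^*B_\omega=\sum_e\Pi_eB^*B\Pi_e$ and $\sum_\omega B_\omega B_\omega^*=\sum_e\Pi_eBB^*\Pi_e$. Parseval's identity therefore gives
\begin{align*}
\langle|g|^2\rangle_\infty=\sum_\omega|\tr(X(\omega)B_\omega)|^2\leq\sum_\omega\|B_\omega\|_\tau^2=\|B\|_{\bar\tau}^2.
\end{align*}
This is at most $\|B\|^2\tr\tau$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dominate}]
We use a weighted Cauchy--Schwarz argument of the kind familiar from the analysis of the ``pretty good measurement'' \cite{BK02}. By assumption, $(\tau^{1/2}x,\tau^{1/2}y)\mapsto\langle x|X|y\rangle$ is a well-defined sesquilinear form of norm at most one on the range of $\tau^{1/2}$. Hence $X=\tau^{1/2}C\tau^{1/2}$ for some $C$ with $\|C\|\leq1$.

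The form $(A_1,A_2):=\tr(\tau^{1/2}A_1^*\tau^{1/2}A_2)$ is positive semidefinite, since it is the Hilbert--Schmidt inner product of $\tau^{1/4}A_1\tau^{1/4}$ and $\tau^{1/4}A_2\tau^{1/4}$. Therefore
\begin{align*}
|\tr(XA)|^2=|(C^*,A)|^2\leq(C^*,C^*)\,(A,A).
\end{align*}
Here $(C^*,C^*)=\tr(XC^*)\leq\|X\|_{\tr}$ and $(A,A)\leq\|\tau^{1/2}A^*\|_2\|\tau^{1/2}A\|_2\leq\|A\|_\tau^2$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Chernoff}]
Let $\lambda:=2L/r$. Then $\lambda\|Y\|\leq1/2$ and $\lambda^2\|Y\|_2^2\leq L$. Normalizing $\Psi$ does not change the sign of $\langle\Psi|A|\Psi\rangle$, so \eqref{eq:GAP} gives
\begin{align}\label{eq:Chernoff}
\GAP(\rho)\{\langle\psi|A|\psi\rangle>0\}\leq\EE\bigl[\|\Psi\|^2e^{\lambda\langle\Psi|A|\Psi\rangle}\bigr].
\end{align}
In \eqref{eq:Psi}, choose for $(u_k)$ an eigenbasis of the self-adjoint trace class operator $Y$, with eigenvalues $y_k$. The partial sums $\Psi_n$ satisfy
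\begin{align*}
\langle\Psi_n|A|\Psi_n\rangle=\sum_{k\leq n}y_k|z_k|^2,\qquad\|\Psi_n\|^2=\sum_{j,k\leq n}\bar z_jz_k\langle u_j|\rho|u_k\rangle.
\end{align*}
The terms with $j\neq k$ drop out of the expectation, because the phases of the $z_k$ are uniform and independent. For $x<1$ we have $\EE e^{x|z_k|^2}=(1-x)^{-1}$ and $\EE|z_k|^2e^{x|z_k|^2}=(1-x)^{-2}$. Thus
\begin{align*}
\EE\bigl[\|\Psi_n\|^2e^{\lambda\langle\Psi_n|A|\Psi_n\rangle}\bigr]=\sum_{j\leq n}\frac{\langle u_j|\rho|u_j\rangle}{1-\lambda y_j}\prod_{k\leq n}\frac1{1-\lambda y_k}\leq2\exp\sum_{k\leq n}(\lambda y_k+\lambda^2y_k^2),
\end{align*}
where we used $-\log(1-x)\leq x+x^2$ for $|x|\leq1/2$. By Fatou's lemma, the right-hand side of \eqref{eq:Chernoff} is at most $2\exp(-\lambda r+\lambda^2\|Y\|_2^2)\leq2e^{-L}$.
\end{proof}

\section{Summary and Conclusions}\label{sec:conclusion}

For Hamiltonians with pure point spectrum, we have characterized when $\GAP(\rho)$-typical wave functions give every bounded observable a nearly constant value, common to the ensemble, over a given time interval. If $\rho$ has small eigenvalues, this happens exactly when each single Fourier mode of $\rho_t-\bar\rho$ is small in trace norm. For general $\rho$, the second largest eigenvalue must be small as well, and the leading eigenvector must either have small weight or equilibrate to $\bar\rho$ itself. Counting degenerate energies and gaps is one way to verify the condition on the modes, but the condition can hold even for an equidistant spectrum. The resulting error bound applies to all bounded observables and to finite and infinite times, and none of its three terms can be omitted.

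\end{document}
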